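\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{ex*}{Example}

\begin{document}
\title{Open books for contact fibre sums from motions of a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Klukas' theorems on open books supporting the contact
fibre sum along binding components and along multi-sections. The first reduces
to one translation and three rotations in a disc, the second to the fact that a
crossing of doubled strands consists of four crossings.
\end{abstract}
\maketitle

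\section*{Introduction}

Open books exist on all closed oriented $3$-manifolds (Alexander~\cite{Al}),
each of them gives rise to a contact structure
(Thurston--Winkelnkemper~\cite{TW}), and every contact structure is obtained in
this way (Giroux~\cite{Gi}). One would therefore like to know what a given
operation on contact manifolds does to page and monodromy. For the
\textit{fibre connected sum}, which underlies Wendl's planar torsion~\cite{We},
Klukas~\cite{Kl} found the answer in two situations:
\begin{list}{}{}
\item[I.] Sums along arbitrarily framed binding components
(\cite[Theorem~3]{Kl}) -- see Theorem~\ref{thm:binding} in \S\ref{sec:binding}.
\item[II.] Sums along two braided knots in $S^3$
(\cite[Theorem~7]{Kl}) -- see Theorem~\ref{thm:multi} in \S\ref{sec:multi}.
\end{list}
The first result has since been extended to higher dimensions by
Durst--Klukas~\cite{DK} and applied to the Heegaard Floer contact invariant by
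Orbegozo Rodriguez~\cite{OR}. Here we prove both results anew, including the
compatibility of the open books with the contact structures.

The proof of I in \cite{Kl} builds a contact form on an auxiliary mapping torus,
identifies it with the given structure, and steers the knot through a family of
tori while keeping track of their characteristic foliations. We use a coordinate
in which the isotopy is a translation. It is transverse merely because it is
small, and it visibly preserves the framing. For compatibility, \cite{Kl}
constructs another contact structure and appeals to a criterion about isotopies
of plane fields. We leave the contact structure alone and cut off two functions.
The proof of II in \cite{Kl} describes a pair of crossings by surgeries and then
follows a cut system through a sequence of Kirby diagrams. We read off the
monodromy from a double branched cover.

The statements, and the plan of pushing the binding to a section, are due to
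Klukas. Bending the monodromy vector field along the push-off is an idea of
\cite{DK}, and the resulting description of the binding by point-pushing maps
also occurs in knot Floer homology, see for instance \cite{TN}. Lifting braids to
Dehn twists goes back to Birman--Hilden~\cite{BH} and was used for cables of open
books in \cite{BEV}. The action of braids on a disc with holes and on its mirror
double is treated in \cite{BT}; a closely related doubled map is factored into
Dehn twists in \cite{JS} by way of the fundamental group.

\section{Preliminaries}

Throughout, $M$ is a closed oriented $3$-manifold, possibly disconnected, and
$S^1=\R/2\pi\Z$. Contact structures are positive and cooriented, and transverse
knots are positively transverse. Products are read from right to left.

\subsection{Open books}
An \textbf{open book} $(B,\varphi)$ consists of a link $B\subset M$ and a
fibration $\varphi\colon M\setminus B\to S^1$ such that near each component $K$
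of $B$ there are positive coordinates $(\theta,z)\in S^1\times\C$ with
$K=\{z=0\}$ and $\varphi=\arg z$. The pages are cooriented by $d\varphi$, and $K$
is oriented by $\theta$. We write $(K,m)$ for $K$ framed by the normal vector
$\e^{\ii m\theta}$ of the $z$-plane, so that $m=0$ is the page framing.

A \textbf{monodromy field} is a vector field $X$ on $M\setminus B$ with
$d\varphi(X)=1$ which generates the rotation $z\mapsto\e^{\ii t}z$ near $B$. Its
time-$2\pi$ map $\phi$ on the page $\Sigma=\overline{\varphi^{-1}(0)}$ is the
\textbf{monodromy}, and $(\Sigma,\phi)$ is the associated abstract open book.

The right-handed Dehn twist along a curve $c$ is denoted by $\tau_c$. We use it
in the following form.

\medskip\noindent\textbf{Twist rule.}
\textit{Rotate the concentric circles of an annulus in $\C$ with core $c$ so that
the inner boundary makes $k$ and the outer boundary $l$ full anticlockwise turns.
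The resulting map is $\tau_c^{k-l}$.}

\subsection{Compatibility}
The open book \textbf{supports} $\xi$ if $\xi=\ker\lambda$ for a contact form
$\lambda$ with $\lambda>0$ on $B$ and $d\lambda>0$ on the fibres of $\varphi$.
Such a form is called \textbf{compatible}. If $R$ is its Reeb field, then
$d\varphi\wedge d\lambda=d\varphi(R)\,\lambda\wedge d\lambda$, so the second
condition says that $d\varphi(R)>0$.

\subsection{The fibre connected sum}\label{sec:sum}
Let $L_0,L_1$ be disjoint framed knots, both parametrised by $s\in\R/2\pi n\Z$.
Choose tubular neighbourhoods with positive coordinates
$(s,\rho\,\e^{\ii\psi})$ in which the ray $\psi=0$ gives the framing. Delete the
two knots and put
\[
 (u,v)=(\rho^2,\psi)\ \text{ near } L_0,\qquad
 (u,v)=(-\rho^2,-\psi)\ \text{ near } L_1 .
\]
The \textbf{fibre sum} is obtained by adding the torus $\{u=0\}$ in the
coordinates $(s,u,v)$. If the knots are transverse to $\xi$, one uses
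\textbf{standard} neighbourhoods, meaning that $\xi=\ker(ds+\rho^2d\psi)$, and
extends $\xi$ as $\ker(ds+u\,dv)$. This is the \textbf{contact fibre sum}.

Two textbook facts go with this definition. A parametrised transverse knot has
a standard neighbourhood for each framing \cite[Theorem~2.5.15]{Ge}, and an
isotopy of parametrised transverse links extends to an ambient contact isotopy
\cite[Theorem~2.6.12]{Ge}. The extension carries standard neighbourhoods to
standard neighbourhoods, so transversely isotopic framed links have
contactomorphic sums. We need no other results from contact topology.

\section{An open book for the binding sum}\label{sec:binding}

Let $(B,\varphi)$ support $(M,\xi)$, and fix a monodromy field $X$ with abstract
open book $(\Sigma,\phi)$. A \textbf{binding sum} is a contact fibre sum along
two framed components of $B$. We first discuss knots for which the sum has an
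obvious open book.

An \textbf{$n$-fold section} is a knot $L\colon\R/2\pi n\Z\to M\setminus B$ with
$\varphi(L(s))=s$ modulo $2\pi$; for $n=1$ we speak of a \textbf{section}. A
tubular neighbourhood of $L$ is \textbf{fibred} if $\varphi=s$ holds on all of
it. When two framed $n$-fold sections are summed using fibred neighbourhoods,
$\varphi$ extends over the torus $\{u=0\}$ as $s$. We call the result the
\textbf{summed open book}. Its page is $\Sigma$ with $n$ pairs of discs replaced
by annuli, the \textbf{necks}, which have coordinates $(u,v)$. The choice of
neighbourhoods is immaterial: by uniqueness of tubular neighbourhoods, with $s$
as a parameter, two fibred ones with the same framing agree near $L$ after a
page-preserving isotopy.

A monodromy field which equals $\partial_s$ on both neighbourhoods extends to the
sum. In that case the new monodromy is the old one outside the necks, and it
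permutes the necks preserving $(u,v)$.

\begin{lem}\label{lem:support}
The contact fibre sum along two disjoint framed $n$-fold sections transverse to
$\xi$ is supported by the summed open book.
\end{lem}

\begin{proof}
Let $\lambda$ be a compatible form with Reeb field $R$. In the standard
neighbourhood of either knot $L$ we have
\[
 \varphi=s-g,\qquad \lambda=\e^{f}(ds+\rho^2d\psi)
\]
for real functions $f,g$ with $g=O(\rho)$. If $f$ and $g$ vanish near both knots
we are done. Indeed, small standard neighbourhoods are then fibred, $\lambda$
extends as $ds+u\,dv$, and $du\wedge dv$ is positive on the necks.

So we cut off $g$ and then $f$. Since $\int_0^\varepsilon d\rho/\rho$ diverges,
for every $\varepsilon>0$ there is a smooth function $\chi(\rho)\in[0,1]$ which
is $1$ near $0$, vanishes for $\rho\geq\varepsilon$, and satisfies
$|\rho\chi'|\leq\varepsilon$.

For $t\in[0,1]$ put $\varphi_t=\varphi+t\chi g$. Then
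\[
 d\varphi_t(R)=(1-t\chi)\,d\varphi(R)+t\chi\,ds(R)+t g\chi'\,d\rho(R).
\]
Along $L$ both $d\varphi(R)$ and $ds(R)=\e^{-f}$ are positive, and the last term
is $O(\varepsilon)$. Hence $d\varphi_t(R)>0$ for small $\varepsilon$. The flow
$\Psi_t$ of $-\chi gR/d\varphi_t(R)$ fixes $L$ pointwise and satisfies
$\varphi_t\circ\Psi_t=\varphi$. So $(B,\varphi_1)$ is an open book compatible
with $\lambda$ which has the same summed open book, up to diffeomorphism, as
$(B,\varphi)$. We may therefore assume $g=0$ near $L$.

Now choose $\chi$ with support in the region where $g=0$, and replace $f$ by
$F=(1-\chi)f$. This does not change $\xi$. On the pages $\{s=\mathrm{const}\}$
the differential of the new form is
\[
 \e^{F}(2+\rho\,\partial_\rho F)\,\rho\,d\rho\wedge d\psi .
\]
This is positive for small $\varepsilon$, because
$\rho\,\partial_\rho F=(1-\chi)\rho\,\partial_\rho f-\rho\chi'f=O(\varepsilon)$.
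\end{proof}

Let $K$ be a binding component and $p$ an interior point of a collar of $K$ in
$\Sigma$ on which $\phi=\id$. In this collar take curves $\alpha$ and $\beta$
parallel to $K$, with $\alpha$ between $K$ and $p$ and with $\beta$ beyond $p$.
Let $\gamma$ be a small circle around $p$.

\begin{defn*}[Klukas]
A \textbf{navel} for $(K,m)$ is a modification of $X$ near $K$ which changes the
monodromy to $\phi\circ\tau_\alpha\tau_\beta^{-1}\tau_\gamma^{m-1}$. Its
\textbf{core} $(K',0)$ is the closed orbit through $p$, framed by the
neighbouring closed orbits.
\end{defn*}

In the abstract open book with the modified monodromy, the core is thus the
constant section through $p$ with its constant framing.

\begin{thm}\label{thm:binding}
Let $K$ be a binding component and $m\in\Z$. In every neighbourhood of $K$ there
is a navel for $(K,m)$ together with a transverse isotopy of framed knots from
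$(K,m)$ to its core $(K',0)$.

Hence the binding sum along $(K_0,m_0)$ and $(K_1,m_1)$ is contactomorphic to the
fibre sum along the two cores. It is supported by the open book whose page is
$\Sigma$ with a neck joining $p_0$ to $p_1$ and whose monodromy is
\[
 \phi\circ\tau_{\alpha_0}\tau_{\beta_0}^{-1}\,
 \tau_{\alpha_1}\tau_{\beta_1}^{-1}\,\tau_\gamma^{\,m_0+m_1-2},
\]
where $\gamma$ is the middle circle of the neck.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36]
\draw[dashed] (0,0) circle (6);
\draw (0,0) circle (5);
\draw (0,0) circle (1);
\draw (3,0) circle (1);
\draw (0,0) circle (0.13);
\fill (3,0) circle (0.13);
\draw[->] (0.3,0) -- (2.7,0);
\node at (0,1.6) {$\alpha$};
\node at (3,1.6) {$\gamma$};
\node at (-3,3) {$\beta$};
\node at (3.45,-0.3) {\scriptsize$p$};
\end{tikzpicture}
\caption{The $w$-disc. The arrow is the isotopy from $K$ to $K'$.}
\label{fig:disc}
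\end{figure}

\begin{proof}
Near $K$ replace the coordinate $z$ by $w=\e^{-\ii\theta}z$. Then
\[
 \varphi=\theta+\arg w ,
\]
and the framing $m$ is given by the vector $\e^{\ii(m-1)\theta}$ of the
$w$-plane. As $K=\{w=0\}$ is transverse to $\xi$, so are all nearby circles
$\{w=\mathrm{const}\}$. After rescaling $z$ we may assume that this holds on an
arbitrarily thin neighbourhood $N=\{|w|\leq6\}$, on which $X$ is the rotation of
the $z$-plane. The circles
\[
 \{w=c\},\quad 0\leq c\leq3,\qquad\text{framed by }\e^{\ii(m-1)\theta},
\]
form a transverse isotopy from $(K,m)$ to a framed section $K'=\{w=3\}$.

It remains to recognise $K'$ as the core of a navel. On $N\setminus K$ the pair
$(\varphi,w)$ is a positive coordinate system. It identifies each page with the
punctured $w$-disc, and $X=\partial_\varphi+\ii w$, where complex numbers stand
for vectors in the $w$-plane. As in Figure~\ref{fig:disc}, put
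\[
 p=3,\qquad\alpha=\{|w|=1\},\qquad\beta=\{|w|=5\},\qquad\gamma=\{|w-3|=1\}.
\]
Replace $X$ on $N\setminus K$ by $\partial_\varphi+V$, where
\[
 V(w)=\begin{cases}
 \ii w&\text{inside $\alpha$ and outside $\beta$},\\
 (m-1)\,\ii(w-3)&\text{inside }\gamma,\\
 0&\text{elsewhere},
 \end{cases}
\]
with the angular speeds interpolated in thin annuli around the three circles. By
the twist rule the time-$2\pi$ map of $V$ is
$\tau_\alpha\tau_\beta^{-1}\tau_\gamma^{m-1}$, so this is a navel. The orbit
through $p$ is $K'$, and its neighbours are
$w=3+\varepsilon\,\e^{\ii(m-1)\varphi}$. Since $\varphi=\theta$ on $K'$, they
define the framing $\e^{\ii(m-1)\theta}$, as required.

Do this in disjoint neighbourhoods of $K_0$ and $K_1$. By \S\ref{sec:sum} the
binding sum is the sum along the cores, which by Lemma~\ref{lem:support} is
supported by the summed open book. The flow of the modified field spreads a small
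disc around $p_i$ into a fibred neighbourhood of $(K_i',0)$ on which the field is
$\partial_s$. So the new monodromy is the modified one, extended by the identity
over the neck. As $\gamma_0$ and $\gamma_1$ are both parallel to $\gamma$, this
is the stated formula.
\end{proof}

\begin{ex*}
For two copies of $(D^2,\id)$ the new page is an annulus, in which the $\beta_i$
bound discs and the $\alpha_i$ are parallel to $\gamma$. The monodromy is
$\tau_\gamma^{m_0+m_1}$. Total framing $0$, $1$ and $2$ gives the standard
contact structure on $S^1\times S^2$, $S^3$ and $\R P^3$, respectively.
\end{ex*}

\begin{rem*}
All steps are local, so any number of disjoint pairs of binding components can be
summed at once. This is the form in which the theorem is applied in \cite{Kl} to
$T^3$, to Lutz twists and to Giroux torsion.
\end{rem*}

\section{An open book for the sum along multi-sections}\label{sec:multi}

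Take two copies of the standard contact $S^3$ with the open book $(D^2,\id)$. Let
$K_0$ and $K_1$ be knots, one in each copy, which are closures of $n$-braids
$b_0$ and $b_1$ and carry the blackboard framing. They are $n$-fold sections.
Shrinking them within the pages towards the transverse circle formed by the
centres of the pages makes them transverse. By Lemma~\ref{lem:support} their
contact fibre sum is supported by the summed open book, which we now call
$(\Sigma,\phi)$. Only $\phi$ remains to be found.

\subsection{The monodromy of a pair of crossings}
Identify the page of $S^3$ with $D=\{|z|\leq n+1\}\subset\C$, and for
$k=1,\dots,n$ let $D_k$ be the disc of radius $1/3$ about $k$. The positive braid
generator $\sigma_j$ is realised by an isotopy of $D$, supported near the disc
bounded by $\delta_j=\{|z-j-\frac12|=1\}$: rotate that disc through the angle
$t\in[0,\pi]$, and at the same time turn $D_j$ and $D_{j+1}$ back through $t$
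about their centres. These two discs then move by translations, with centres
\begin{equation}\label{eqn:motion}
 j+\tfrac12\pm\tfrac12\e^{\ii t},\qquad0\leq t\leq\pi .
\end{equation}
Let $h_j$ be the final map of the isotopy, and for a word $b$ in the
$\sigma_j^{\pm1}$ let $h_b$ be the same word in the $h_j^{\pm1}$. This is the
usual map of the disc with holes associated with a braid, cf.\ \cite[\S2]{BT}.

Running through the isotopies belonging to $b_i$ in time $2\pi$ defines a
monodromy field on $S^3$ with monodromy $h_{b_i}$. Under its flow the discs $D_k$
sweep out a fibred neighbourhood of $K_i$ on which the field is $\partial_s$.
Since the discs are only ever translated, the framing is a constant direction in
$\C$, that is, the blackboard framing.

Suppose that $b_0$ and $b_1$ induce the same permutation, and start both knots at
the point $1$. Then $\Sigma$ consists of two copies of
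$D\setminus\bigcup_k\operatorname{int}D_k$ and $n$ necks. Rescale $u$ to range
over $[-1,1]$. The points $(1,v)$ and $(-1,v)$ of the $k$-th neck are glued to
$k+\frac13\e^{\ii v}$ in the first copy and to $k+\frac13\e^{-\ii v}$ in the
second. If $h$ and $h'$ permute the $D_k$ by the same translations, let $h\#h'$
be the map of $\Sigma$ which is $h$ on the first copy, is $h'$ on the second, and
permutes the necks preserving $(u,v)$. The operation $\#$ respects composition,
and the paragraph before Lemma~\ref{lem:support} shows that
\begin{equation}\label{eqn:phi}
 \phi=h_{b_0}\#h_{b_1}.
\end{equation}

Let $\alpha_k$ be the circle $\{u=0\}$ in the $k$-th neck. Let $\gamma_j$ be the
closed curve made of the two copies of the real segment from $D_j$ to $D_{j+1}$,
the line $\{v=0\}$ in the $j$-th neck and the line $\{v=\pi\}$ in the next one.
From now on, equalities of maps of $\Sigma$ hold up to isotopy relative to the
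boundary.

\begin{lem}\label{lem:crossing}
We have
$h_j\#h_j=\tau_{\gamma_j}\tau_{\alpha_j}\tau_{\alpha_{j+1}}\tau_{\gamma_j}$.
\end{lem}

\begin{proof}
As this concerns mapping classes of a surface, we may work with continuous maps.
Define $q\colon\Sigma\to D$ as the inclusion on both copies of the disc with
holes, and on the $k$-th neck by
\[
 q(u,v)=k+\tfrac16(1+u^2)\cos v+\tfrac{\ii}{3}\,u\sin v .
\]
The circles of either half of the neck go to nested ellipses filling $D_k$, which
for $u=0$ collapse to the segment $A_k=[k-\frac16,k+\frac16]$. So $q$ is an
orientation-preserving double cover, branched over the $2n$ points $k\pm\frac16$.
The preimage of $A_k$ is $\alpha_k$, and the preimage of the segment $C_j$ between
$A_j$ and $A_{j+1}$ is $\gamma_j$. Because $h_j$ translates the discs,
$h_j\#h_j$ is a lift of $h_j$. As $\Sigma$ is connected, it is the only lift
fixing $\partial\Sigma$ pointwise.

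Relative to the branch points, the class of $h_j$ is the braid which these points
trace out under the motion \eqref{eqn:motion}. One horizontal pair of points
passes the other, so this is a positive crossing with both strands doubled. It
consists of four positive crossings: the middle two strands cross at
$\cos t=\frac13$, the left two and the right two at $\cos t=0$, and the middle two
at $\cos t=-\frac13$. Thus $h_j$ is isotopic, relative to $\partial D$ and the
branch points, to the product of the right-handed half twists along
$C_j$, $A_j$, $A_{j+1}$, $C_j$.

Lift this isotopy. In a double branched cover, the right-handed half twist along
an arc joining two branch points lifts to the right-handed Dehn twist along the
preimage of the arc \cite[\S9.4]{FM}. This gives the formula.
\end{proof}

\subsection{The monodromy of the sum}
Let $S=\sigma_1\cdots\sigma_{n-1}$ be the positive standard braid. Since $K_i$ is
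a knot, $b_i$ induces an $n$-cycle. Conjugation does not change the framed closed
braid, so we may assume that this cycle is the one induced by $S$. Then
$b_i=SP_i$ with $P_i$ a pure braid. The map $h_{P_i}$ is the identity on every
$D_k$, and therefore extends by the identity to $\Sigma$:
\[
 \phi_{K_0}=h_{P_0}\#\id,\qquad\phi_{K_1}=\id\#h_{P_1}.
\]

\begin{thm}\label{thm:multi}
The contact fibre sum along $K_0$ and $K_1$ is supported by the open book with
page $\Sigma$ and monodromy
\[
 \phi=\Big(\prod_{j=1}^{n-1}
 \tau_{\gamma_j}\tau_{\alpha_j}\tau_{\alpha_{j+1}}\tau_{\gamma_j}\Big)
 \circ\phi_{K_0}\circ\phi_{K_1}.
\]
\end{thm}

\begin{proof}
By \eqref{eqn:phi} we have $\phi=(h_S\#h_S)\circ\phi_{K_0}\circ\phi_{K_1}$. Apply
Lemma~\ref{lem:crossing} to each factor of
$h_S\#h_S=(h_1\#h_1)\cdots(h_{n-1}\#h_{n-1})$.
\end{proof}

\begin{rem*}
The factors for crossings of other signs in \cite[Proposition~6]{Kl} follow as
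well. The twist rule gives
$h_j^2\#\id=\tau_{\delta_j}\tau_{\alpha_j}^{-1}\tau_{\alpha_{j+1}}^{-1}$, and
likewise for $\id\#h_j^2$ with the second copy $\delta_j'$ of $\delta_j$. Hence
Lemma~\ref{lem:crossing} yields
\begin{align*}
 h_j^{-1}\#h_j&=(\tau_{\gamma_j}\tau_{\alpha_j}\tau_{\alpha_{j+1}})^2\,
   \tau_{\delta_j}^{-1},\\
 h_j^{-1}\#h_j^{-1}&=\tau_{\alpha_j}\tau_{\alpha_{j+1}}
   (\tau_{\gamma_j}\tau_{\alpha_j}\tau_{\alpha_{j+1}})^2\,
   \tau_{\delta_j}^{-1}\tau_{\delta_j'}^{-1}.
\end{align*}
\end{rem*}

\end{document}
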